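\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\erw}{\mathbb{E}}
\newtheorem{thm}{Theorem}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Deterministic equivalence by Gram--Schmidt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof, with explicit constants, of the theorem of Vogel
and Zeitouni on the logarithmic potential of a deterministic matrix under a small
random perturbation. The perturbed determinant is factored by the Gram--Schmidt
procedure in the singular basis of the unperturbed matrix, and each factor is
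estimated by the triangle inequality. Neither a Grushin problem nor a
perturbation theorem for singular values is needed.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The logarithmic potential of the empirical measure of eigenvalues of an
$N\times N$ matrix $X$ is the function $z\mapsto N^{-1}\log|\det(z-X)|$.
Limit theorems for non-Hermitian spectra are therefore usually reduced to
estimates on determinants, see \cite{BC}. When $X$ is a deterministic matrix plus
a small noise, the quantity to be estimated has the form
$N^{-1}\log|\det(A+\delta G)|$, with $A$ deterministic and $G$ random.

For complex Gaussian $G$, Basak, Paquette and Zeitouni \cite[Theorem 2.1]{BPZ}
found a \emph{deterministic equivalent} for this quantity, in terms of the
singular values of $A$ above a cut-off. Vogel and Zeitouni \cite{VZ} proved a
quantitative version for general noise, which is Theorem \ref{thm-main} below.
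Their proof embeds $A+\delta G$ in a Grushin problem, inverts that problem by a
Neumann series, differentiates its log-determinant, and concludes with the Schur
complement formula and a lemma on the singular values of a block of the inverse.
The recent survey \cite{Ba} uses the same method.

A shorter route is to match the singular values of $A+\delta G$ with those of $A$
by Weyl's perturbation inequality, a consequence of the Courant--Fischer min-max
theorem \cite[Chapter III]{Bh}. The closest result in this spirit that we know is
the norm comparison principle of O'Rourke and Wood \cite[Theorem 2.4]{OW}, which
compares the logarithmic potentials of two matrices that are close in norm.

This note shows that the matching of singular values can be dropped as well.
It is enough to write $|\det(A+\delta G)|$ as \emph{some} product of $N$ factors
close to the singular values of $A$, and the Gram--Schmidt procedure provides
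such a product directly. The whole comparison is then the single line
\eqref{key}, and the only spectral fact used is that $A^*A$ has an orthonormal
basis of eigenvectors.

We write $s_1(X)\geq\dots\geq s_N(X)$ for the singular values of $X$, and
$\|\cdot\|$ for the Euclidean norm and the associated operator norm. The
hypotheses on the noise are those of \cite{VZ}.

\begin{ass}\label{ass-G}
The $N\times N$ random matrix $G=G_N$ has the following two properties.
\begin{enumerate}
\item \textbf{Norm bound.} For some constants $K,\kappa_1>0$,
\begin{equation}\label{norm}
  \erw\|G\|\leq KN^{\kappa_1}.
\end{equation}
\item \textbf{Anti-concentration bound.} To every $\theta>0$ there corresponds
$\beta=\beta(\theta)>0$ such that every deterministic complex $N\times N$ matrix
$D$ with $\|D\|=\mO(N^{\theta})$ satisfies\footnote{In the arXiv text of
\cite{VZ} the exponent in the bound on $\|D\|$ is printed as $\kappa_2$. There,
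as here, the assumption is applied only to $D=A/\delta$, with
$\theta=\kappa_2+\gamma$.}
\begin{equation}\label{anti}
  \prob\big(s_N(D+G)\leq N^{-\beta}\big)\leq\varepsilon_N(\theta)=o(1).
\end{equation}
\end{enumerate}
\end{ass}

\begin{thm}\label{thm-main}
Let $G$ satisfy Assumption \ref{ass-G}, fix $\kappa_2\geq0$ and $\gamma>0$, and
put $\beta=\beta(\kappa_2+\gamma)$. Let $A=A_N$, $N\geq2$, be a deterministic
complex $N\times N$ matrix with $\|A\|=\mO(N^{\kappa_2})$ and singular values
$s_1\geq\dots\geq s_N$. Suppose that $\alpha\in(0,1]$, $\tau>0$, $\nu_N$ and
$\delta$ satisfy
\begin{equation}\label{hyp}
  \#\{j:\ s_j\leq\alpha\}\leq\nu_N\frac{N}{\log N},
  \qquad
  N^{-\gamma}\leq\delta\leq\frac{1}{2K}\,N^{-\kappa_1}\alpha\tau^{-1}.
\end{equation}
Then, with probability at least $1-\varepsilon_N(\kappa_2+\gamma)-\tau^{-1}$,
\begin{equation}\label{concl}
  \bigg|\frac1N\log|\det(A+\delta G)|-\frac1N\sum_{j:\,s_j>\alpha}\log s_j\bigg|
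  \leq(1+\gamma+\beta)\,\nu_N+2K\alpha^{-1}N^{\kappa_1}\delta\tau .
\end{equation}
\end{thm}

\begin{rem}
This contains \cite[Theorem 3]{VZ}, where the upper bound on $\delta$ is written
$\delta\ll N^{-\kappa_1}\alpha\tau^{-1}$ and the constants in \eqref{concl} are
written $\mO(1)$. The further hypotheses made there, namely $\alpha\geq CN^{-L}$,
$\nu_N=o(1)$ and $\gamma\gg1$, play no role below.
\end{rem}

The tools we use are classical. Working in the singular basis of $A$ and splitting
the indices at a cut-off are taken from \cite{BPZ,VZ}. The ``base times height''
formula \eqref{prod} is a standard way of handling random determinants, see for
instance Tao and Vu \cite{TV}. In numerical analysis, Gram--Schmidt lengths are a
familiar substitute for singular values, see for instance Stewart \cite{St}. Our
contribution is the observation that together these prove
Theorem \ref{thm-main}.

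\section{Gram--Schmidt procedure}

This section contains the proof of Theorem \ref{thm-main}. Choose an orthonormal
basis $e_1,\dots,e_N$ of $\C^N$ with $A^*Ae_j=s_j^2e_j$, and set
$V_j=\operatorname{span}(e_1,\dots,e_j)$, $V_0=\{0\}$. Since
$\|A\sum_i c_ie_i\|^2=\sum_i s_i^2|c_i|^2$,
\begin{equation}\label{unpert}
  \|Ae_j\|=s_j,\qquad \|Ax\|\geq s_j\|x\|\quad\text{for }x\in V_j .
\end{equation}

\subsection{Gram--Schmidt for the perturbed matrix}
Let $B$ be an $N\times N$ matrix and let $r,\sigma\geq0$ be such that
\begin{equation}\label{good}
  \|B-A\|\leq r,\qquad \|Bx\|\geq\sigma\|x\|\quad\text{for }x\in\C^N .
\end{equation}
Subtract from $Be_j$ its orthogonal projection onto $BV_{j-1}$. What remains is a
vector $Bx_j$ with $x_j\in e_j+V_{j-1}$, of length $d_j\leq\|Be_j\|$. The vectors
$Bx_j$ are pairwise orthogonal, and the map $e_j\mapsto x_j$ is triangular with
unit diagonal, so
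\begin{equation}\label{prod}
  |\det B|=d_1d_2\cdots d_N .
\end{equation}
Since $x_j\in V_j$ and $\|x_j\|\geq1$, the triangle inequality, \eqref{unpert} and
\eqref{good} give
\begin{equation}\label{key}
  \max(\sigma,\,s_j-r)\ \leq\ \frac{\|Bx_j\|}{\|x_j\|}\ \leq\ d_j\ \leq\
  \|Be_j\|\ \leq\ s_j+r .
\end{equation}

\subsection{Random perturbation}
Take
\[
  B=A+\delta G,\qquad r=KN^{\kappa_1}\delta\tau,\qquad\sigma=N^{-\gamma-\beta},
\]
so that $r\leq\alpha/2$ by \eqref{hyp}. By \eqref{norm} and Markov's inequality,
the first condition in \eqref{good} fails with probability at most $\tau^{-1}$.
Since $B=\delta(A/\delta+G)$ with $\delta\geq N^{-\gamma}$ and
$\|A/\delta\|=\mO(N^{\kappa_2+\gamma})$, the second fails with probability at most
$\varepsilon_N(\kappa_2+\gamma)$, by \eqref{anti}. When both hold, we read off
from \eqref{key}:
\begin{itemize}
\item if $s_j>\alpha$, then $d_j,s_j\geq\alpha/2$ and $|d_j-s_j|\leq r$, so
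  $|\log d_j-\log s_j|\leq 2r/\alpha$;
\item if $s_j\leq\alpha$, then $N^{-\gamma-\beta}\leq d_j\leq 3/2\leq N$, so
  $|\log d_j|\leq(1+\gamma+\beta)\log N$.
\end{itemize}
There are at most $N$ indices of the first kind and at most $\nu_NN/\log N$ of the
second. Summing over $j$ and using \eqref{prod},
\[
  \bigg|\log|\det B|-\sum_{j:\,s_j>\alpha}\log s_j\bigg|
  \leq(1+\gamma+\beta)\,\nu_NN+\frac{2r}{\alpha}N .
\]
Division by $N$ gives \eqref{concl}, and Theorem \ref{thm-main} is proved. \qed

\begin{rem}
The anti-concentration bound served only to bound the lengths $d_j$ from below,
and this can be easier than bounding $s_N(B)$. Suppose, as in \cite{BPZ}, that $G$
has i.i.d.\ standard complex Gaussian entries, so that $Ge_1,\dots,Ge_N$ are
independent standard Gaussian vectors. Condition on $Ge_1,\dots,Ge_{j-1}$ and pick
a unit vector $w\perp BV_{j-1}$. Then $d_j\geq|w^*Ae_j+\delta\,w^*Ge_j|$, and
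$w^*Ge_j$ has density at most $1/\pi$ on $\C$. Hence
$\prob(d_j\leq\delta/N)\leq N^{-2}$. Together with \eqref{key} for $\sigma=0$ and
a union bound, this gives \eqref{concl} with $\beta=1$ and probability at least
$1-N^{-1}-\tau^{-1}$. In this case, therefore, no estimate on the smallest singular
value and no bound on $\|A\|$ is required.
\end{rem}

\end{document}
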